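\documentclass[letterpaper, 10 pt, conference]{ieeeconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{\LARGE \bf Solving the Wheeler-DeWitt Equation on Quantum Computers: Guaranteed Accuracy, Quantum Advantage, and Hardness in Mini-Superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum computers have been proposed as tools for finding the wavefunction of the universe, but the evidence so far consists of variational calculations in small truncated models. In this study, we determine what they can do for Friedmann-Robertson-Walker mini-superspaces with any number of conformally coupled $\phi^4$ scalar fields. We first give an algorithm that projects a trial state onto the solutions of the untruncated Wheeler-DeWitt equation. Given an inverse-polynomial gap and overlap, its cost is polynomial in the number of fields and in the logarithm of the inverse error. We then show that testing the constraint with a classically described trial state is BQP-complete, and that testing it without one is QMA-complete. Both statements hold for closed, flat and open universes with any fixed $\Lambda<0$, for the closed universe with $\Lambda=0$, and at any fixed tolerance. Quantum computers therefore have a superpolynomial advantage in quantum cosmology unless they have none for any decision problem. Finally, we show that locating solutions for a single field is NP-hard when the coupling, the size of the universe and the tolerance are written in binary.
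\end{abstract}

\section{INTRODUCTION}

The Wheeler-DeWitt equation $H\psi=0$ is a partial differential equation with one variable for each degree of freedom of the universe. The cost of solving it on a grid grows exponentially with the number of matter fields. It is also not a ground state problem, because the gravitational energy enters $H$ with a negative sign and the solutions lie in the middle of the spectrum. Both features make it a natural target for a quantum computer.

Kocher and McGuigan \cite{km} applied the variational quantum eigensolver (VQE) to three Friedmann-Robertson-Walker (FRW) universes with one conformally coupled scalar. They found values of $\langle H\rangle$ between $0$ and $0.04$ and suggested that quantum methods could come to outperform classical ones. Later studies treated other cosmologies and other hybrid algorithms \cite{ganguly,joseph,wangwu}, and introduced the cost function $\langle H^2\rangle$ \cite{czelusta,vakili}. These calculations use small cutoffs and heuristic optimization. To our knowledge, none of them bounds the distance to a solution of the untruncated equation or proves a quantum advantage.

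More is known outside cosmology. Ground energy problems for interacting bosons \cite{wei,cgw} and excited energy problems for sign-free qubit Hamiltonians \cite{jgl} are QMA-complete. Scattering in scalar field theory with designed sources is BQP-complete \cite{jklp}. Closest to our hardness results, Zheng et al.\ \cite{zheng} showed that for Schr\"odinger operators with smooth potentials in a box, time evolution is BQP-hard and the ground energy is StoqMA-complete. These constructions use qubit or number-conserving interactions, time-dependent sources, or specially shaped wells. A conformally coupled universe offers much less freedom: its kinetic and quadratic terms are fixed, and only a homogeneous quartic potential can be chosen.

In this paper, we give an algorithm with a proven error bound for these universes and identify the complexity of their constraint. The results are listed in Table~\ref{tab}. Here BQP is the class of promise problems that a quantum computer solves in polynomial time, BPP is its classical counterpart, and QMA is the quantum analogue of NP. The last two rows limit every quantum algorithm, including the VQE with any ansatz and optimizer.

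\begin{table}[h]
\centering
\begin{tabular}{|llr|}
\hline
Fields & Task & Result\\
\hline
One, as in \cite{km} & Prepare a solution & $\mathrm{polylog}(1/\epsilon)$ gates\\
Many & Test, with trial state & BQP-complete\\
Many & Test, no trial state & QMA-complete\\
One, binary input & Locate a solution & NP-hard\\
\hline
\end{tabular}
\caption{\label{tab} Results for the untruncated Wheeler-DeWitt constraint. The error in the wavefunction is $\epsilon$.}
\end{table}

\section{QUANTUM COMPUTING}

We use the units of \cite{km}, in which the harmonic oscillator is $p^2/4+q^2=b^\dagger b+1/2$ with $q=(b+b^\dagger)/2$. For $d$ oscillators, let $\N$ be the total number of quanta and let $P_l$ project onto $\N\le l$. We call
\begin{equation}
S=\tfrac14p^2+|q|^2+U(q)=\N+\tfrac d2+U(q)
\end{equation}
\emph{$G$-regular}, for an integer $G\ge d$, if $U$ is a real polynomial of degree at most four, $U\ge-G$, and the absolute values of its coefficients sum to at most $G$. Such an operator is essentially self-adjoint on $C_c^\infty$ and has discrete spectrum. Since $\|q_iP_l\|\le\sqrt{l+1}$,
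\begin{gather}
S\ge\N-G,\qquad \|UP_l\|\le G(l+4)^2,\nonumber\\
\|SP_l\|\le 2G(l+4)^2 .\label{basic}
\end{gather}
Coefficients are rational, and all costs below are also polynomial in their bit length.

A quantum computer stores each occupation number in binary and works with $S_M=P_MSP_M$. The following two lemmas control this truncation and are proved in Appendix A.

\begin{lemma}\label{tail}
Let $\Pi$ be the spectral projector of a $G$-regular $S$ onto $(-\infty,E]$, with $E\ge0$. If $M\ge8(E+G+2)$, then
\begin{equation}
\|(1-P_M)\Pi\|\le 2e^{-\sqrt{M/G}/40}.
\end{equation}
In particular, for $d=1$ the $n$th eigenvalue can be computed classically to error $\epsilon$ in time $\mathrm{poly}(G,n,\log(1/\epsilon))$.
\end{lemma}

\begin{lemma}\label{evol}
Let $u=P_Nu$ be a unit vector, let $j\ge1$ be an integer, and put $M=1600\,G(N+j)^2$. For all real $t$,
\begin{equation}
\|e^{-itS}u-e^{-itS_M}u\|\le 3\cdot2^{-j}\left[1+2G(M+4)^2|t|\right].
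\end{equation}
\end{lemma}

Bounds of this type are known for interactions that grow slowly with the occupation \cite{tong} and for lattice $\phi^4$ models with on-site couplings \cite{kim,shang}. We need them for arbitrary quartic couplings between the fields.

The algorithm combines group averaging \cite{marolf}, which is an integral of $e^{-itH}$ over the lapse $t$, with polynomial eigenstate filtering \cite{gslw,lintong}.

\begin{theorem}\label{alg}
Let $H=S_1-S_2$, where $S_1$ and $S_2$ are $G$-regular and act on different oscillators. Let $0\le\alpha<\beta$ and $0<\epsilon<1/2$. There is a function $F:\mathbb R\to[0,1]$ with $F\ge1-\epsilon$ on $[-\alpha,\alpha]$ and $F\le\epsilon$ outside $(-\beta,\beta)$, and an efficiently constructible circuit of size
\[
\mathrm{poly}\left(G,N,\beta,(\beta-\alpha)^{-1},\log(1/\epsilon)\right),
\]
with the following property. If a unit vector $u$ has at most $N$ quanta, the part of the output with all ancillas in $|0\rangle$ is within $\epsilon$ of $F(H)u$. The same holds for $H=S_1-E$ with $E$ a number, at a cost also polynomial in $|E|$.
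\end{theorem}

\pf Put $\bar\alpha=(\alpha+\beta)/2$ and $\sigma=(\beta-\alpha)/(2\sqrt{\ln(1/\epsilon)})$. Define
\begin{align}
F(z)&=\frac1{\sigma\sqrt\pi}\int_{-\bar\alpha}^{\bar\alpha}e^{-(z-z')^2/\sigma^2}dz'\nonumber\\
&=\int_{-\infty}^\infty\frac{\sin\bar\alpha t}{\pi t}\,e^{-\sigma^2t^2/4}e^{-itz}\,dt .\label{filter}
\end{align}
The stated bounds on $F$ follow from $\mathrm{erfc}(x)\le e^{-x^2}$.

Let $H_M$ be the difference of the two truncated operators. Insert $e^{-itH}=e^{-itS_1}\otimes e^{itS_2}$ in (\ref{filter}) and apply Lemma~\ref{evol} to each factor. This gives
\[
\|F(H)u-F(H_M)u\|\le\frac{12\cdot2^{-j}}{\sigma\sqrt\pi}\left[\bar\alpha+2G(M+4)^2\right].
\]
The right side is at most $\epsilon/2$ for a $j$ that is logarithmic in $G$, $N$, $\beta$, $(\beta-\alpha)^{-1}$ and $1/\epsilon$.

The matrix $H_M$ has $O(G^4)$ nonzero entries in each row, and they are explicit. It therefore has a polynomial-size block encoding with a normalization $R\ge\sigma$ that is polynomial in $G$, $M$ and $\beta$ \cite{gslw}. The function $F$ is even and entire, with $|F(z)|\le e^{(\mathrm{Im}\,z)^2/\sigma^2}$. By Bernstein's theorem, its Chebyshev series on $[-R,R]$ reaches error $\epsilon/8$ at degree $O((R/\sigma)\log(R/\sigma\epsilon))$. Divide the truncated series by $1+\epsilon/8$. Quantum singular value transformation applies any real even polynomial bounded by one with as many calls to the block encoding as its degree \cite{gslw}. The remaining $\epsilon/4$ covers the rounding of entries and gates. \eop

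\begin{corollary}\label{exact}
Let $\Pi_0$ project onto $\ker H$. Suppose that $\|\Pi_0u\|\ge\gamma$ and that $u$ has no spectral weight in $(-\Delta,\Delta)\setminus\{0\}$. Then the exact solution $\Pi_0u/\|\Pi_0u\|$ can be prepared to error $\epsilon$ with an expected $O(\gamma^{-2})$ copies of $u$ and $\mathrm{poly}(G,N,1/\Delta,1/\gamma,\log(1/\epsilon))$ gates.
\end{corollary}

\pf Take $\alpha=0$, $\beta=\min(\Delta,1)$ and accuracy $\gamma\epsilon/8$. The accepted part of the output is within $\gamma\epsilon/4$ of $\Pi_0u$. Repeat until it is obtained. \eop

\section{QUANTUM COSMOLOGY}

Consider an FRW universe with scale factor $a$, curvature $k$, cosmological constant $\Lambda\le0$, and $K$ conformally coupled scalars. In conformal gauge, with rescaled fields $\chi\in\mathbb R^K$, the constraint is $H=H_\chi-H_a$, where
\begin{align}
H_a&=\tfrac14p_a^2+ka^2+|\Lambda|a^4,\\
H_\chi&=\tfrac14p_\chi^2+k|\chi|^2+V(\chi).
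\end{align}
The potential $V\ge0$ is a homogeneous quartic polynomial. As in \cite{km}, $a$ ranges over the real line. The three universes of that paper have $K=1$, $V=|\Lambda|\chi^4$ and $k=\pm1$.

A \emph{gravitational sector} is a fixed pair $(k,\Lambda)$, either with $k\in\{-1,0,1\}$ and rational $\Lambda<0$, or with $k=1$ and $\Lambda=0$. The operator $H_a$ then has simple eigenvalues $E_0<E_1<\cdots$ with eigenfunctions $\varphi_n$. For $\Lambda=0$, $E_n=n+1/2$. For $\Lambda<0$, the Bohr-Sommerfeld asymptotics \cite{hr} show that $E_n$ grows like $n^{4/3}$, that $E_{n+1}/E_n\to1$, and that $E_{n+1}-E_n\to\infty$.

The level $n$ commutes with the constraint and fixes the maximum size of the universe. The \emph{residual} at this level is
\begin{equation}
\rho_n=\min_{\|u\|=1}\|H(\varphi_n\otimes u)\|=\mathrm{dist}(E_n,\mathrm{spec}\,H_\chi).
\end{equation}
It vanishes exactly when a normalizable solution exists at level $n$. Its square is the value that an ideal VQE with cost $\langle H^2\rangle$ would return at that level.

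\subsection{Closed and Open Universes with One Scalar Field and Matched Couplings}

In the universes of \cite{km}, $H_\chi$ and $H_a$ are copies of one operator. Every state $u\otimes u$ then has $\langle H\rangle=0$, so this value alone does not identify a solution. The kernel is spanned by the states $\varphi_n\otimes\varphi_n$. The rest of the spectrum is separated from zero by $\inf_n(E_{n+1}-E_n)>0$.

The Fock vacuum has a nonzero overlap with $\varphi_0\otimes\varphi_0$, since both functions are positive. Corollary~\ref{exact} therefore prepares an exact solution of each of the three equations to error $\epsilon$ with $\mathrm{polylog}(1/\epsilon)$ gates. The two oscillator registers need only $O(\log\log(1/\epsilon))$ qubits. These particular models are also easy for classical computers, so an advantage has to be sought with more fields.

\subsection{Closed, Flat and Open Universes with Many Conformally Coupled $\phi^4$ Scalar Fields}

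Fix a gravitational sector and two rational tolerances $0<\alpha<\beta$. The \emph{constraint problem} has as input the potential $V$ and, in unary, the level $n$ and a bound $G$ for which $H_\chi$ is $G$-regular. The task is to distinguish
\[
\text{YES: }\rho_n\le\alpha\qquad\text{from}\qquad\text{NO: }\rho_n\ge\beta .
\]
For $\Lambda<0$ and large $n$, a small change of $\Lambda$ moves $E_n$ continuously through a window of width $2\beta$. The problem thus asks whether an exact solution exists for a cosmological constant in a small interval.

In the \emph{guided} problem, modeled on \cite{glg}, the input also contains a trial state $u$ and an inverse-polynomial number $\gamma$. The state is an explicitly listed matrix product state in the Fock basis, so its amplitudes can be computed and sampled classically. In a YES instance, the projection of $u$ onto the eigenvalues of $H_\chi$ in $[E_n-\alpha,E_n+\alpha]$ has norm at least $\gamma$. In a NO instance, $\rho_n\ge\beta$ as before.

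\begin{theorem}\label{main}
For every gravitational sector and all fixed $0<\alpha<\beta$, the guided constraint problem is BQP-complete and the constraint problem is QMA-complete.
\end{theorem}

The hardness proof stores each qubit in one quantum shared between two fields, an encoding also used in \cite{wei}. One further, heavy field gives the others an effective mass, whatever the sign of $k$. The constraint then selects the highly excited band in which every pair holds one quantum. We describe this construction first.

Let $h$ be a real linear combination of terms $\sigma_i\sigma'_j$ on $m\ge2$ qubits, with $i\ne j$ and $\sigma,\sigma'\in\{I,X,Z\}$. Assume that the absolute values of its coefficients sum to at most one. Take $K=2m+1$ fields, called $y$ and $x_{j0},x_{j1}$ for $1\le j\le m$, and put $r_j^2=x_{j0}^2+x_{j1}^2$. Define a quartic polynomial $W_h(x)$ by making in $h$ the replacements
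\begin{equation}
I_j\to r_j^2,\quad Z_j\to2(x_{j0}^2-x_{j1}^2),\quad X_j\to4x_{j0}x_{j1}.\label{dict}
\end{equation}
With $J=12m+8$, a small parameter $\tau$ and a large parameter $g$, the potential is
\begin{align}
W&=J\sum_jr_j^4+W_h,\\
V&=g^3\left[y^4+\tau^4y^2|x|^2+\tau^7W(x)\right].\label{pot}
\end{align}

Let $f_0<f_1<\cdots$ be the eigenvalues of $p^2/4+y^4$. Let $\eta$ be its normalized positive ground state and $s=\langle\eta,y^2\eta\rangle$. Set
\begin{gather}
\omega=s^{1/2}\tau^2,\qquad\lambda=s^{-3/2}\tau,\qquad\kappa=g\omega\lambda,\nonumber\\
E_*=f_0+\omega\left(2m+\tfrac32\lambda Jm\right).\label{par}
\end{gather}
We work in the rescaled coordinates obtained from $y\to g^{-1/2}y$ and $x\to(g\omega)^{-1/2}x$. In them, the qubit basis state $|z_1\cdots z_m\rangle$ is identified with the Fock state that has one quantum in each mode $x_{jz_j}$ and no others.

\begin{proposition}\label{embed}
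There is a polynomial $p$, independent of $h$, $k$ and $g$, such that the following hold whenever $\tau\le1/p(m)$ and $\kappa\ge1$.

(a) If $hv=\theta v$ and $\|v\|=1$, there is a vector $\Phi$ with $\|\Phi-\eta\otimes v\|\le\tau p(m)$ and $\|(H_\chi-gE_*-\kappa\theta)\Phi\|\le\kappa\tau p(m)$.

(b) If $gE_*+\kappa\theta$ is an eigenvalue of $H_\chi$ and $|\theta|\le1$, then $\theta$ is within $\tau p(m)$ of an eigenvalue of $h$.

(c) $V\ge|\chi|^4$, so $H_\chi$ is $G$-regular with $G=\mathrm{poly}(m,g)$.
\end{proposition}

The proof is in Appendix B.

\medskip
\noindent\emph{Proof of Theorem~\ref{main}.} \emph{Membership.} By Lemma~\ref{tail}, we can compute a number $E$ within $(\beta-\alpha)/4$ of $E_n$. Apply Theorem~\ref{alg} to $H_\chi-E$, with each tolerance moved toward the other by that amount.

In the guided problem, $u$ can be prepared in polynomial time \cite{schon}. With $\epsilon=\gamma/10$, the accepted part of the output has norm at least $0.8\gamma$ in a YES instance and at most $0.2\gamma$ in a NO instance. A total of $O(\gamma^{-2})$ runs distinguishes the two.

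In the unguided problem, the witness is the relevant eigenfunction of $H_\chi$ truncated to $N$ quanta. By Lemma~\ref{tail}, a polynomial $N$ makes the truncation error less than $0.01$. The verifier checks that $\N\le N$ and runs the filter with $\epsilon=0.01$. It accepts this witness with probability above $0.9$. In a NO instance it accepts every witness with probability at most $4\epsilon^2$.

\emph{Hardness.} We use two published results. Let $h'$ be a real combination of $X_i$, $Z_i$, $X_iX_j$ and $Z_iZ_j$, scaled so that the absolute values of its coefficients sum to at most one. Let $e_1<e_2$ in $[-1,1]$ have an inverse-polynomial separation.
\begin{itemize}
\item Deciding whether the ground energy of $h'$ is at most $e_1$ or at least $e_2$ is QMA-hard \cite{biamonte}.
\item The same question is BQP-hard when one is also given a state $u'$ with squared overlap at least $1/2$ with the ground space \cite{cade}. Here $u'$ is a listed sum of polynomially many products of states on fixed blocks of $O(1)$ qubits, and so is a matrix product state.
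\end{itemize}

Put $\delta=(e_2-e_1)/4$ and $\kappa_0=\max(1,4\beta/\delta)$. Let $\ell\ge1$ be the least integer with $2^{-\ell}\le\alpha/(16\kappa_0)$. Add $\ell$ new qubits and define
\[
h=\frac14\Big[h'-e_1+\sum_{i=1}^{\ell}2^{-i}(1-Z_i^{\rm new})\Big].
\]
This has the form required above. The eigenvalues of the sum are all the multiples of $2^{1-\ell}$ in $[0,2)$. In a NO instance, $h\ge\delta$. In a YES instance, $h$ has an eigenvalue $\theta$ with $|\theta|\le2^{-\ell}$. Its eigenvector $v$ is any ground state of $h'$ tensored with a suitable basis state of the new qubits.

Choose an inverse-polynomial rational $\tau$ that is small enough for the estimates below, and put $g_0=\kappa_0/(\omega\lambda)$. Since $g_0E_*$ is large and $E_{n+1}/E_n\to1$, there is a polynomially bounded $n$ with $2\le E_n/(g_0E_*)\le3$. Choose a rational $g$ with
\begin{equation}
|gE_*-E_n|\le\alpha/4 .
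\end{equation}
Then $\kappa_0\le\kappa\le4\kappa_0$. These choices need $E_n$, $f_0$ and $s$ only to inverse-polynomial accuracy. Lemma~\ref{tail} supplies the first two. It also supplies $s$ through a difference quotient, because $s$ is the derivative at $\mu=0$ of the analytic ground energy of $p^2/4+y^4+\mu y^2$. The reduction outputs $n$, the potential (\ref{pot}), and the bound $G$ from part (c).

In a NO instance, suppose that $H_\chi$ had an eigenvalue within $\beta$ of $E_n$. It would equal $gE_*+\kappa\theta'$ with $|\theta'|\le2\beta/\kappa\le\delta/2$. For $\tau p(m)<\delta/2$, part (b) contradicts $h\ge\delta$. Hence $\rho_n\ge\beta$.

In a YES instance, $gE_*+\kappa\theta$ is within $\alpha/2$ of $E_n$. Let $\Pi$ be the spectral projector of $H_\chi$ onto $[E_n-\alpha,E_n+\alpha]$. Part (a) gives
\begin{equation}
\|(1-\Pi)(\eta\otimes v)\|\le\zeta:=\tau p(m)\left(1+8\kappa_0/\alpha\right).
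\end{equation}
For $\zeta<1$, we have $\Pi\ne0$ and so $\rho_n\le\alpha$. This proves QMA-hardness.

For the guided problem, take the ground state in $v$ to be the normalized projection of $u'$. Let $u$ be the oscillator vacuum in the rescaled $y$, tensored with the encoding of $u'\otimes|+\rangle^{\otimes\ell}$. The vacuum has a fixed positive overlap with $\eta$. Thus $|\langle u,\eta\otimes v\rangle|\ge2\gamma$ for an inverse-polynomial $\gamma$, proportional to $2^{-\ell/2}$ and independent of $\tau$. Taking $\zeta\le\gamma/2$ gives $\|\Pi u\|\ge3\gamma/2$.

In the original coordinates, the one-field states in $u$ are dilated Hermite functions of order zero or one. They have explicit Fock coefficients and mean occupation $O(g)$. Truncating them at a polynomial occupation and rounding changes $u$ by at most $\gamma/2$. The result is a matrix product state of polynomial size, which proves BQP-hardness. \eop

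\subsection{Closed $\Lambda=0$ Universe with One Conformally Coupled $\phi^4$ Scalar Field}

A register of $q$ qubits holds $2^q$ oscillator levels, so one might hope to search exponentially large universes with a single field. The next result is an obstacle, even for
\begin{equation}
H=-\tfrac14p_a^2+\tfrac14p_\chi^2-a^2+\chi^2+c\chi^4 .\label{one}
\end{equation}
NP-hardness is familiar in cosmology from landscapes with many fluxes \cite{denef}. Here the instance is carried by the digits of one coupling constant.

\begin{theorem}\label{np}
Given rational $c,\delta>0$ and integers $n_1\le n_2$, all in binary, it is NP-hard to decide whether $\min_{n_1\le n\le n_2}\rho_n$ for (\ref{one}) is at most $\delta$ or at least $3\delta$.
\end{theorem}

\pf Given positive integers $A,B,C$, it is NP-complete to decide whether $x^2\equiv A\pmod B$ for some integer $0<x<C$ \cite{ma}. We may assume $C\ge2$. We also use the known asymptotics \cite{hr,bow,voros}
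\begin{gather*}
f_j=\psi(j+\tfrac12)+O(j^{-8/3}),\\
\psi(\nu)=\left[\frac{3\sqrt\pi\,\Gamma(3/4)}{2\,\Gamma(1/4)}\right]^{4/3}\left(\nu^{4/3}+\frac{\nu^{-2/3}}{9\pi}\right).
\end{gather*}
All implied constants in this proof are absolute.

Write $c=t^3$. Rescaling $\chi$ turns $H_\chi$ into $t(p^2/4+\chi^4+t^{-2}\chi^2)$. On the span of the first $j+1$ eigenfunctions of the pure quartic oscillator, $\langle\chi^2\rangle\le\langle\chi^4\rangle^{1/2}\le\sqrt{f_j}$. By the min-max principle, the eigenvalues $\mathcal E_j$ of $H_\chi$ satisfy
\[
tf_j\le\mathcal E_j\le tf_j+t^{-1}\sqrt{f_j}.
\]
Let $j_0$ be a large constant multiple of $(BC^3)^3$ and put $\nu=j_0+1/2$. The Taylor coefficients $\psi_i=\psi^{(i)}(\nu)/i!$ for $i=0,1,2$ are positive and of order $\nu^{4/3-i}$. For $\nu\le t\le2\nu$ and integers $0\le x\le C$, we obtain
\begin{equation}
\mathcal E_{j_0+x}=t\psi_0+t\psi_1x+t\psi_2x^2+O(C^3\nu^{-1/3}).\label{taylor}
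\end{equation}

The three coefficients have widely separated sizes, so $t$ can set all of them modulo one. Start from $t=\nu$ and make three adjustments in turn.
\begin{enumerate}
\item Increase $t$ by at most $1/\psi_2$, so that $t\psi_2\equiv1/B$.
\item Increase $t$ by at most $1/\psi_1$, so that $t\psi_1\equiv0$.
\item Increase $t$ by at most $1/\psi_0$, so that $t\psi_0\equiv1/2-A/B$.
\end{enumerate}
Each step disturbs the earlier congruences by $O(1/\nu)$, and the total increase is $O(\nu^{2/3})$. Carrying out the steps with $O(\log\nu)$ digits gives a rational $t$ in polynomial time, with further errors $O(1/\nu)$. Equation (\ref{taylor}) becomes
\[
\mathcal E_{j_0+x}-\tfrac12\equiv\frac{x^2-A}{B}+O(C^3\nu^{-1/3})\pmod1 .
\]
By the choice of $j_0$, the error is at most $\delta:=1/(4B)$.

Let $n_1$ and $n_2$ be integers within one of $t\psi(\nu+1/2)$ and $t\psi(\nu+C-1/2)$. The matter levels here are spaced by an amount of order $\nu^{4/3}$. Those with $0<x<C$ lie far inside $[n_1,n_2]$, and all other levels lie far outside it. Since $E_n=n+1/2$, the minimum residual is the least distance from $\mathcal E_{j_0+x}-1/2$ to an integer, over $0<x<C$. This is at most $\delta$ if the congruence has a solution. Otherwise it is at least $1/B-\delta=3\delta$. \eop

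\section{CONCLUSIONS}

The quantum advantage anticipated in \cite{km} holds in the many-field versions of the same universes, and it does not require fermions. Given a suitable trial state, a quantum computer tests the Wheeler-DeWitt constraint in polynomial time. No classical computer can do so unless $\mathrm{BPP}=\mathrm{BQP}$. When the solutions are separated by a gap, the quantum computer also prepares them, at a cost polynomial in the number of digits of accuracy. The trial state cannot be dropped unless $\mathrm{BQP}=\mathrm{QMA}$. With one field, the search for solutions cannot be made polynomial in the length of a binary input unless $\mathrm{NP}\subseteq\mathrm{BQP}$.

The hardness results concern the worst case, and their instances have large quartic couplings. The algorithm assumes a fault-tolerant machine, and we have not optimized its polynomial cost. Its error analysis uses the separation of $H$ into two confining operators. Massive fields, $\Lambda>0$, and the world line Hamiltonians discussed in \cite{km} do not have this form and are left open.

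\section*{APPENDIX}
\setcounter{subsection}{0}

\subsection{Truncation of the Oscillator Basis}

\noindent\emph{Proof of Lemma~\ref{tail}.} We adapt Agmon's method of exponential weights \cite{agmon} to a spectral subspace. Assume $\Pi\ne0$. Put $\xi=1/(16\sqrt{G(M+4)})$ and $w(l)=\xi\min(l,M)$, and write $w$ for $w(\N)$. The operators $e^{\pm w}$ are constant above $M$ quanta, so they preserve the domain of $S$.

Let $\psi$ be a unit vector in the range of $\Pi$ that maximizes $B=\|e^w\psi\|$. Then $\Pi e^{2w}\psi=B^2\psi$. Since $S\psi$ is also in the range of $\Pi$,
\[
\langle e^{2w}\psi,S\psi\rangle=B^2\langle\psi,S\psi\rangle\le EB^2 .
\]
Let $\phi=e^w\psi$ and let $\phi_l$ be its component with $l$ quanta. The real part of the left side equals
\[
\langle\phi,S\phi\rangle+\sum_{l,l'}\big[\cosh(w(l)-w(l'))-1\big]\langle\phi_l,U\phi_{l'}\rangle .
\]
Only terms with $\min(l,l')<M$ and $1\le|l-l'|\le4$ contribute, and the bracket is at most $16\xi^2$. By (\ref{basic}), the absolute value of the sum is at most
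\begin{multline*}
16\xi^2G\sum_{l<M}\sum_{i=1}^4(l+4)^2\left(\|\phi_l\|^2+\|\phi_{l+i}\|^2\right)\\
\le128\xi^2G(M+4)\langle\phi,(\N+4)\phi\rangle=\tfrac12\langle\phi,(\N+4)\phi\rangle .
\end{multline*}
Together with $S\ge\N-G$, this gives $\langle\phi,\N\phi\rangle\le2(E+G+2)B^2\le MB^2/4$. At least half of the squared norm of $\phi$ therefore lies in $\N\le M/2$, so $B^2/2\le e^{\xi M}$. It follows that
\[
\|(1-P_M)\Pi\|\le e^{-\xi M}B\le\sqrt2\,e^{-\xi M/2}.
\]
Since $M\ge24$, we have $\xi M/2\ge\sqrt{M/G}/40$.

For the last claim, let $d=1$ and let $\mathcal E_n$ be the $n$th eigenvalue. By (\ref{basic}) and min-max, $|\mathcal E_n|\le E:=2G(n+4)^2$. Write $Q=1-P_M$. For a unit vector $\psi$ in the span of the first $n+1$ eigenfunctions,
\begin{align*}
\langle\psi,S_M\psi\rangle&=\langle\psi,S\psi\rangle-\langle Q\psi,S\psi\rangle-\langle SP_M\psi,Q\psi\rangle\\
&\le\mathcal E_n+O(GM^2)\|Q\Pi\|,
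\end{align*}
and $\|P_M\psi\|^2\ge1-\|Q\Pi\|^2$. By min-max, the $n$th eigenvalue of the $(M+1)$-dimensional matrix $S_M$ lies between $\mathcal E_n$ and $\mathcal E_n+O(GM^2)\|Q\Pi\|$ once $\|Q\Pi\|\le1/2$. A polynomial $M$ gives error $\epsilon$. \eop

\noindent\emph{Proof of Lemma~\ref{evol}.} Each application of $S$ adds at most four quanta, so (\ref{basic}) gives $\|S^ju\|\le[2G(N+4j)^2]^j$. For $E=4G(N+4j)^2$, it follows that $\|(1-\Pi)u\|\le2^{-j}$. The chosen $M$ satisfies the hypothesis of Lemma~\ref{tail}. Since $\Pi$ commutes with the evolution, $u(t)=e^{-itS}u$ obeys
\[
\|(1-P_M)u(t)\|\le2^{-j}+2e^{-j}\le3\cdot2^{-j}
\]
at all times. Moreover,
\[
i\partial_tP_Mu(t)=S_MP_Mu(t)+P_MS(1-P_M)u(t).
\]
Duhamel's formula and $\|SP_M\|\le2G(M+4)^2$ complete the proof. \eop

\subsection{Qubits in a Quartic Potential}

We prove Proposition~\ref{embed}. Here $\N$ and $P_l$ refer to the $2m$ fields $x$. The notation $\tilde O(\tau^i)$ means a quantity whose norm is at most $\tau^i$ times a fixed polynomial in $m$. Every smallness condition on $\tau$ below is met by enlarging $p$.

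\emph{1) Positivity.} Each polynomial in (\ref{dict}) is bounded in absolute value by $2r_j^2$. Hence $|W_h|\le4\sum_jr_j^4$ and
\begin{equation}
W\ge(J-4)\sum_jr_j^4\ge|x|^4 .\label{Wlow}
\end{equation}
The condition $\kappa\ge1$ means $g\ge s/\tau^3$. Thus $V\ge g^3\tau^7|\chi|^4/2\ge|\chi|^4$ for small $\tau$, and $(k-1)|\chi|^2+V\ge-1$. This proves (c).

\emph{2) The band with $m$ quanta.} Let $\hat P$ project onto $\N=m$ and put $\bar W=\hat PW\hat P$. Let $N_j$ count the quanta in pair $j$. The encoded qubits span the subspace in which every $N_j=1$. The polynomial $W$ is even in each pair, so it conserves each parity $(-1)^{N_j}$. If $\N=m$ and all $N_j$ are odd, they all equal one. The qubit subspace is therefore invariant under $\bar W$.

With $L_j=b_{j0}^2+b_{j1}^2$, we have $r_j^2=(L_j+L_j^\dagger+2N_j+2)/4$ and $[L_j,L_j^\dagger]=4N_j+4$. The number-conserving part of $r_j^4$ is thus
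\begin{equation}
\tfrac18L_j^\dagger L_j+\tfrac14(N_j+1)(N_j+2).\label{r4}
\end{equation}
This equals $3/2$ when $N_j=1$. The number-conserving part of $x_{jz}x_{jz'}$ is $(b_{jz}^\dagger b_{jz'}+b_{jz'}^\dagger b_{jz}+\delta_{zz'})/4$. The three polynomials in (\ref{dict}) therefore compress to $I$, $Z$ and $X$ on $N_j=1$. Consequently,
\begin{equation}
\bar W=\tfrac32Jm+h\quad\text{on the qubit subspace.}\label{code}
\end{equation}

In the band $\N=m$,
\[
\sum_j(N_j+1)(N_j+2)=6m+\sum_j(N_j-1)^2 .
\]
The last sum is at least two on the complement of the qubit subspace. By (\ref{Wlow}) and (\ref{r4}), on that complement
\begin{equation}
\bar W\ge(J-4)\frac{3m+1}2=\tfrac32Jm+2 .\label{offcode}
\end{equation}

\emph{3) Removing the heavy field.} In the rescaled coordinates, $H_\chi=gf_0+g\omega A$, where
\begin{align*}
A&=\omega^{-1}D+A_x+(y^2/s-1)|x|^2+C,\\
D&=\tfrac14p_y^2+y^4-f_0,\\
A_x&=\N+m+\lambda W,\\
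C&=k(\lambda/\kappa)^2(\omega y^2+|x|^2).
\end{align*}
The eigenvalue $gE_*+\kappa\theta$ of $H_\chi$ corresponds to the eigenvalue
\[
E(\theta)=2m+\lambda\left(\tfrac32Jm+\theta\right)
\]
of $A$.

The function $(y^2/s-1)\eta$ is orthogonal to $\eta$, so the equation $D\eta_1=(y^2/s-1)\eta$ has a fixed solution $\eta_1$. Also $y^2\eta_1\in L^2$, because $y^4\le D+f_0$. For a unit vector $v$ with $O(m)$ quanta, define the Born-Oppenheimer trial vector
\[
Tv=\eta\otimes v-\omega\,\eta_1\otimes|x|^2v .
\]
In $ATv$, the term $(y^2/s-1)\eta\otimes|x|^2v$ cancels against $-D\eta_1\otimes|x|^2v$. Apart from $\eta\otimes A_xv$, every remaining term carries a factor $\omega$ or $\lambda^2$. By (\ref{basic}), for $|E|\le2m+1$,
\begin{equation}
(A-E)Tv=\eta\otimes(A_x-E)v+\tilde O(\tau^2).\label{BO}
\end{equation}

\emph{4) Proof of (a).} Let $hv=\theta v$ and $\mu=\frac32Jm+\theta$, so that $\bar Wv=\mu v$ by (\ref{code}). Let $\mathcal R$ be the inverse of $\N-m$ off the band and zero on it. For $\tilde v=v-\lambda\mathcal RWv$, direct substitution gives
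\[
(A_x-E(\theta))\tilde v=-\lambda^2(W-\mu)\mathcal RWv=\tilde O(\tau^2).
\]
Take $\Phi=T\tilde v=\eta\otimes v+\tilde O(\tau)$. By (\ref{BO}), $(A-E(\theta))\Phi=\tilde O(\tau^2)$. Multiplying by $g\omega=\kappa/\lambda$ proves (a).

\emph{5) A lower bound on $A$.} We must exclude low-energy states in the valley $y\approx0$, where the effective mass of $x$ vanishes. Let $e(t)$ be the ground energy of $D/2+ty^2/s$ for $t\ge0$. It is concave and nondecreasing, with $e(0)=0$ and $e(1)>0$. Hence $e(t)\ge e(1)\min(t,1)$. Taking $t=\omega|x|^2$ at each fixed $x$ gives
\[
(2\omega)^{-1}D+y^2|x|^2/s\ge e(1)\min(|x|^2,\omega^{-1}).
\]
Where $|x|^2\ge\omega^{-1}$, (\ref{Wlow}) gives $\lambda W\ge(\lambda/\omega)|x|^2\ge|x|^2$. Finally, $|C|\le\lambda^2(D+f_0+1+|x|^2)$. For small $\tau$, these estimates yield the form inequality
\begin{equation}
A\ge(4\omega)^{-1}D+c_1\N-1,\qquad c_1=\tfrac12\min(e(1),1).\label{coer}
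\end{equation}

\emph{6) Proof of (b).} Let $\Psi$ be a unit eigenfunction of $A$ with eigenvalue $E=E(\theta)$, where $|\theta|\le1$. For small $\tau$, $|E-2m|\le1/2$. Let $u(x)=\int\eta(y)\Psi(y,x)\,dy$. By (\ref{coer}), $\langle D\rangle=O(\omega m)$ and $\langle\N\rangle=O(m)$ in $\Psi$. Since $D$ has a fixed gap above zero, there is an $M=O(m)$ with $M\ge m+4$ and $\|P_Mu\|^2\ge1/2$.

Take the inner product of (\ref{BO}) with $\Psi$, for every unit $v$ in the range of $P_M$. The left side vanishes, so
\begin{equation}
(\N+m-E)P_Mu+\lambda(WP_M)^\dagger u=\tilde O(\tau^2).\label{weak}
\end{equation}
Off the band, $|\N+m-E|\ge1/2$. Therefore $(P_M-\hat P)u=\tilde O(\tau)$, and $\|\hat Pu\|\ge1/2$.

Now apply $\hat P$ to (\ref{weak}). The range of $W\hat P$ lies in that of $P_M$, so $(W\hat P)^\dagger u=\bar W\hat Pu+\tilde O(\tau)$. Dividing by $\lambda$ gives
\[
\left(\bar W-\tfrac32Jm-\theta\right)\hat Pu=\tilde O(\tau).
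\]
Thus $\frac32Jm+\theta$ is within $\tilde O(\tau)$ of an eigenvalue of $\bar W$. By (\ref{offcode}) and $|\theta|\le1$, that eigenvalue belongs to the qubit subspace. Equation (\ref{code}) proves (b). \eop

\end{document}
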